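\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\tfib}{tfib}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cross}{cr}
\newcommand{\Perp}{{\bot}}
\newcommand{\Power}{\mathcal{P}}
\newcommand{\cube}[1]{\mathcal{#1}}
\newcommand{\real}[1]{\lVert #1 \rVert}

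\title{Split Cubes And The Cotriple Model For The Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Goodwillie's approximation $P_nF(X)$ to a homotopy functor $F$ is assembled
from the values of $F$ on coproducts of ever higher suspensions of $X$.
Mauer-Oats \cite{MO1} introduced an additive variant, $P_n^dF(X)$, which uses
only the values of $F$ on finite coproducts of $X$ itself. The cross effect
$\Perp_{n+1}F$ is made from the same data. The main theorem of \cite{MO1}, a
version of which was published in \cite{MO2}, says that it accounts for exactly
what the approximation misses: when $F$ has connected values or group values,
\[
\real{\Perp_{n+1}^{*+1}F(X)} \longrightarrow F(X) \longrightarrow P_n^dF(X)
\]
is a fibration sequence. Our purpose is to give a short proof of this theorem.

For functors to chain complexes, Johnson and McCarthy \cite{JM} define the
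approximation to be the cofiber of the first map. For functors to spectra, Bauer,
Johnson, and McCarthy \cite[Theorem~6.5]{BJM} identify that cofiber with $P_nF$
when $F$ commutes with realizations. For functors to spaces, the only proof we
know of is the one in \cite{MO1,MO2}. It is an induction on $n$ which alternates
between the cases $\Perp_{n+1}F\simeq\ast$ and $\Perp_{n+1}F\not\simeq\ast$. It
lifts cross effects to spectra with Segal's machine, recognizes a cotriple
resolution as a homotopy orbit spectrum, uses Goodwillie's classification and
delooping of homogeneous functors, and has a separate argument for discrete
groups.

We use none of these steps, and we need nothing about $P_n$ except its
definition. They are replaced by one observation. Take a star with $n+1$ edges,
add a disjoint basepoint, and glue a set $U$ of the free ends to the basepoint.
As $U$ varies, the resulting graphs model the cube $U\mapsto S^0*U$ from which
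$P_n$ is built, and in each simplicial degree the maps in this model just
collapse wedge summands. Consequently the cross effect controls the fiber of every
map in the sequence defining $P_n^d$, and a natural transformation that is an
equivalence on cross effects is pulled back from its approximation
(Proposition~\ref{prop:cartesian}). The theorem for connected values comes from
applying this to $\real{\Perp_{n+1}^{*+1}F}\to F$. Taking loops gives the theorem
for groups.

Several of the ideas used here come from earlier work. Splitting a cofiber
sequence degree by degree is the argument of Bousfield and Friedlander
\cite[\S4]{BF} for very special $\Gamma$-spaces, which belongs to the case $n=1$.
For stable targets, Brantner and Mathew \cite[\S3]{BM} and Barwick, Glasman,
Mathew, and Nikolaus \cite[\S2]{BGMN} deduce excision from the vanishing of cross
effects by resolving a cube by cubes of summand \emph{inclusions}. We need
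\emph{projections}, because a split projection of connected spaces has a
connected fiber and a split inclusion need not. In \cite{BJM}, the fiber of
$F\to T_nF$ at the initial object is identified with an unbased cross effect. Finally, the
plan of applying $P_n^d$ to the augmentation is taken from
\cite[Chapter~9]{MO1}. So are the use of sections to control fibers and
homotopy limits, the extra degeneracy argument, and the Eilenberg-Zilber estimate
\cite[Chapters~7--9]{MO1}. We prove what we need of these, and assume no result
from \cite{MO1} or \cite{MO2}.

In Section~\ref{sec:background}, we list the standard homotopy theory that we
use. In Section~\ref{sec:functors}, we define the functors in the theorem.
Section~\ref{sec:split} treats split cubes and the star, and
Section~\ref{sec:main} contains the statement and proof of the main theorem
(\ref{thm:main}).

\section{Spaces, Realizations, And Cubes}
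\label{sec:background}

As in \cite{MO1}, spaces are compactly generated and nondegenerately based, with a
whisker added whenever a construction requires one. ``Equivalence'' and
``contractible'' are meant in the weak sense, and ``connected'' means path
connected.

\subsection{Simplicial Spaces}

We write $\real{Z_\bullet}$ for the fat realization of a pointed simplicial
space, with the contractible subspace spanned by the basepoints collapsed. Four
of its properties will be used.
\begin{itemize}
\item[(R1)] If $f_p$ is $(k-p)$-connected for all $p$, then $\real{f_\bullet}$ is
$k$-connected \cite[Lemma~2.4]{ERW}. In particular, realization preserves
equivalences; and if $Z_p$ is $c$-connected for all $p$ and contractible for
$p<k$, then $\real{Z_\bullet}$ is $(c+k)$-connected.
\item[(R2)] (Eilenberg-Zilber.) The directions of a multisimplicial space may be
realized in any order, and the result is equivalent to the realization of the
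diagonal \cite[\S\S1.2, 7]{ERW}.
\item[(R3)] If an augmented simplicial space $Z_\bullet\to Z_{-1}$ has an extra
degeneracy, then $\real{Z_\bullet}\to Z_{-1}$ is an equivalence
\cite[Lemma~1.12]{ERW}.
\item[(R4)] (Waldhausen \cite[Lemma~5.2]{Wa}.) If $f_\bullet\colon E_\bullet\to
Z_\bullet$ is a simplicial map and every $Z_p$ is connected, then
$\real{\hofib f_\bullet}\to\hofib\real{f_\bullet}$ is an equivalence. In
particular, $\real{\Omega Z_\bullet}\simeq\Omega\real{Z_\bullet}$.
\end{itemize}

\subsection{Cubes And Homotopy Limits}

For a finite set $M$, let $\Power(M)$ be the poset of subsets and $\Power_0(M)$
the poset of nonempty subsets. An \emph{$M$-cube} is a functor $\cube{X}$ on
$\Power(M)$. Its \emph{total fiber} $\tfib\cube{X}$ is the space of families of
maps $\phi_U\colon[0,1]^U\to\cube{X}(U)$ that are natural in $U$, with respect to
extension by zero, and satisfy $\phi_U(s)=\ast$ whenever a coordinate of $s$
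is~$1$. This is the homotopy fiber of
$\cube{X}(\emptyset)\to\holim_{\Power_0(M)}\cube{X}$, and it can also be computed
by taking homotopy fibers in one direction at a time \cite[\S1]{Go2}.

Homotopy fibers commute with homotopy limits and with sequential homotopy
colimits. We also use the following facts, in which $\cube{X}$ is a diagram on a
finite poset $Q$. The first two are read off from the description of a homotopy
limit by chains in $Q$ \cite[Chapter~XI]{BK}.
\begin{itemize}
\item[(H1)] If $V\in Q$ is minimal, then the homotopy fiber of
$\holim_Q\cube{X}\to\holim_{Q-\{V\}}\cube{X}$ is equivalent to that of
$\cube{X}(V)\to\holim_{U>V}\cube{X}(U)$.
\item[(H2)] If the nerve of $Q$ has dimension $d$ and every $\cube{X}(U)$ is
$c$-connected, then $\holim_Q\cube{X}$ is $(c-d)$-connected.
\item[(H3)] Regard a commutative square as a map from $A\to B$ to $C\to D$. If it
is (homotopy) Cartesian, then $\hofib(A\to B)\to\hofib(C\to D)$ is an
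equivalence. The converse holds when $B$ is connected.
\end{itemize}

\section{The Functors $P_n^d$ And $\Perp$}
\label{sec:functors}

In this section, we recall the definitions of \cite{MO1}. Fix $n\ge0$, and let
$N$ be the unpointed set $\{0,\dots,n\}$. By a \emph{$\Gamma$-space} we mean any
functor $G$ from finite pointed sets to pointed spaces; $G(\ast)$ need not be
contractible. We call $G$ \emph{connected} if all of its values are.

A homotopy functor $F$ from pointed spaces to pointed spaces and a pointed space
$X$ determine a $\Gamma$-space $F_X(S)=F(X\wedge S)$. The main theorem assumes one
of two conditions on it.

\begin{hypothesis}[Connected Values]
\label{hyp:connected}
The $\Gamma$-space $F_X$ is connected.
\end{hypothesis}

\begin{hypothesis}[Group Values]
\label{hyp:group}
The $\Gamma$-space $F_X$ lifts to a functor to topological groups.
\end{hypothesis}

\subsection{The Additive Approximation}

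The homotopy left Kan extension of a $\Gamma$-space $G$ is the homotopy functor
\[
LG(Y)=\Bigl\lVert\,[q]\mapsto\bigvee_{C_0\to\cdots\to C_q}
G(C_0)\wedge\Map(C_q,Y)_+\Bigr\rVert,
\]
where the wedge runs over chains in a small category of finite pointed sets. For a
finite pointed set $S$, appending $S$ to a chain is an extra degeneracy, so the
evaluation $LG(S)\to G(S)$ is an equivalence. So is its section $G(S)\to LG(S)$,
given by the identity of $S$. For a finite pointed simplicial set $Y$, there are
therefore equivalences, natural in $G$ and $Y$,
\begin{equation}
\label{eq:L}
LG(\lvert Y\rvert)\xleftarrow{\ \simeq\ }\real{LG(Y_\bullet)}
\xrightarrow{\ \simeq\ }\real{G(Y_\bullet)}.
\end{equation}
For the left one, exchange the two realizations, and note that $\Map(C_q,-)$ is a
finite product and so commutes with the realization of simplicial sets. We will
write $LG(Y)$ for $LG(\lvert Y\rvert)$.

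For a homotopy functor $E$, Goodwillie \cite[\S1]{Go3} defines
\[
T_nE(Y)=\holim_{U\in\Power_0(N)}E(Y*U),\qquad
P_nE=\hocolim\,(E\to T_nE\to T_n^2E\to\cdots),
\]
where $*$ is the join and the maps come from $Y*\emptyset=Y$. We abbreviate
\[
T^kG=T_n^k(LG)(S^0),\qquad PG=P_n(LG)(S^0)=\hocolim_k T^kG .
\]
These are spaces, and there is a natural map
$G(S^0)\xrightarrow{\simeq}T^0G\to PG$.

\begin{definition}[Additive approximation]
$P_n^dF(X)=P(F_X)$.
\end{definition}

\subsection{The Cross Effect Cotriple}

The $(n+1)^{\text{st}}$ cross effect of a $\Gamma$-space and its diagonal
$\Perp=\Perp_{n+1}$ are
\[
\cross G(S_0,\dots,S_n)=\tfib_{U\subset N}\,G\Bigl(\bigvee_{i\notin U}S_i\Bigr),
\qquad
\Perp G(S)=\tfib_{U\subset N}\,G\bigl(S\wedge(N-U)_+\bigr),
\]
where the maps in the cubes collapse summands. If some $S_i$ is a point, then the
maps in direction $i$ are identities, and $\cross G(S_0,\dots,S_n)$ is
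contractible.

The counit $\epsilon\colon\Perp G\to G$ sends $\phi$ to the image of
$\phi_\emptyset$ under the fold map $S\wedge N_+\to S$. A point of $\Perp^2G(S)$ is
a family of maps $[0,1]^U\times[0,1]^V\to G(S\wedge(N-U)_+\wedge(N-V)_+)$, and
$\delta\colon\Perp G\to\Perp^2G$ is given by
\[
(\delta\phi)_{U,V}(s,t)=G(\Delta)\,\phi_{U\cup V}\bigl(\max(s,t)\bigr).
\]
Here $s$ and $t$ are extended by zero, the maximum is taken in each coordinate,
and $\Delta(x,i)=(x,i,i)$ for $x\in S$ and $i\notin U\cup V$. Putting
$U=\emptyset$ or $V=\emptyset$ and folding returns $\phi$. Both ways of applying
$\delta$ twice give the analogous formula in three variables. Thus
$(\Perp,\epsilon,\delta)$ is a cotriple, and $[p]\mapsto\Perp^{p+1}G$ is a
simplicial $\Gamma$-space, with faces $d_i=\Perp^i\epsilon\Perp^{p-i}$, augmented
over $G$. We write
\[
\epsilon\colon RG=\real{\Perp^{*+1}G}\longrightarrow G .
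\]
The realization is fat, so $RG$ does not depend on the choice of $\delta$.

The same formulas define $\Perp F$ and $RF$. Since $X\wedge-$ preserves wedges,
$(\Perp F)_X=\Perp(F_X)$ and $(RF)_X=R(F_X)$.

\section{Split Cubes}
\label{sec:split}

In this section, we prove one lemma about cubes with sections, and then show
that it applies to the cubes that define $T^kG$.

\subsection{Total Fibers Of Split Cubes Commute With Realization}

\begin{definition}[Split cube]
An $M$-cube is \emph{split} if, for each $i\in M$, it has a section when regarded
as a map of $(M-\{i\})$-cubes.
\end{definition}

A face of a split cube is split, and any functor takes split cubes to split cubes.

\begin{example}
\label{ex:collapse}
Let $S$ be a pointed set with pointed subsets $A_i$, for $i\in M$. The cube
$U\mapsto S/\bigcup_{i\in U}A_i$, with $S$ at $U=\emptyset$, is split. To see this,
identify each quotient with the set of uncollapsed elements together with the
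basepoint, and take the inclusions as sections. The cubes of wedges in the
definition of the cross effect have this form.
\end{example}

\begin{lemma}
\label{lem:split}
Let $\cube{X}_\bullet$ be a simplicial $M$-cube such that each $\cube{X}_p$ is a
split cube of connected spaces. (The sections need not commute with the simplicial
operators.)
\begin{enumerate}
\item[(a)] Each $\tfib\cube{X}_p$ is connected, and
$\real{\tfib\cube{X}_\bullet}\to\tfib\real{\cube{X}_\bullet}$ is an equivalence.
\item[(b)] If $Q\subset\Power(M)$ is closed under passing to larger subsets, then
$\holim_{U\in Q}\real{\cube{X}_\bullet(U)}$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is nothing to prove if $M$ is empty. Otherwise choose $i\in M$, and form
the simplicial $(M-\{i\})$-cube
\[
\cube{Y}_p(U)=\hofib\bigl(\cube{X}_p(U)\to\cube{X}_p(U\cup\{i\})\bigr).
\]
A map of connected spaces with a section is surjective on $\pi_1$, so
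$\cube{Y}_p(U)$ is connected. The sections in the other directions commute with
the maps in direction $i$, so $\cube{Y}_p$ is split. By (R4),
$\real{\cube{Y}_\bullet}$ maps by an equivalence to the cube of homotopy fibers of
$\real{\cube{X}_\bullet}$ in direction $i$. The claim for $\cube{X}_\bullet$ thus
follows from the claim for $\cube{Y}_\bullet$, which holds by induction on the size
of $M$.

(b) If $Q$ is empty, the homotopy limit is a point. Otherwise let $V\in Q$ be
minimal. By induction on the size of $Q$, the homotopy limit over $Q-\{V\}$ is
connected. By (H1), the homotopy fiber of the restriction to $Q-\{V\}$ is the total
fiber of the face $\{U\mid U\supset V\}$ of $\real{\cube{X}_\bullet}$. That is
connected by (a), applied to the face, and (R1).
\end{proof}

\subsection{The Join Cube Is Levelwise Split}

\begin{definition}[Star cube]
Let $K$ be the simplicial set made of $n+1$ copies of $\Delta^1$ glued at their
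initial vertices, and identify $N$ with its set of free ends. For $U\subset N$,
let $K_U=K_+/U_+$. For $\mathbf{U}=(U_1,\dots,U_k)\in\Power(N)^k$, let
$K_{\mathbf{U}}=K_{U_1}\wedge\cdots\wedge K_{U_k}$, which is $S^0$ if $k=0$.
\end{definition}

For example, when $n=1$ the star is an interval. The square $U\mapsto K_U$ begins
with $K_+\simeq S^0$, continues with two contractible spaces, and ends with a
circle.

For a pointed CW complex $Y$, there is an equivalence
$Y*U\to Y\wedge\lvert K_U\rvert$, natural in $Y$ and in $U\in\Power(N)$. Indeed,
let $CU\subset K$ consist of the center and the edges ending in $U$. Collapsing
the contractible subcomplex $\{\ast\}*U$ of $Y*U$ leaves
$Y\wedge\lvert CU_+/U_+\rvert$, and $\lvert K_U\rvert$ deformation retracts onto
$\lvert CU_+/U_+\rvert$ by shrinking the other edges. Using this equivalence once
for each join, we obtain, naturally in $G$,
\begin{align}
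T^kG&\simeq\holim_{\mathbf{U}\in\Power_0(N)^k}LG(K_{\mathbf{U}}),
\label{eq:T}\\
\hofib(T^kG\to T^{k+1}G)&\simeq\holim_{\mathbf{U}\in\Power_0(N)^k}\;
\tfib_{V\subset N}\,LG(K_V\wedge K_{\mathbf{U}}).
\label{eq:fiber}
\end{align}

\begin{corollary}
\label{cor:connected}
If $G$ is a connected $\Gamma$-space, then every $T^kG$ is connected, and hence so
is $PG$.
\end{corollary}

\begin{proof}
Regard $\Power(N)^k$ as the power set of $k$ disjoint copies of $N$. In simplicial
degree $p$, the cube $\mathbf{U}\mapsto K_{\mathbf{U}}$ is obtained from
$(K_p\times\cdots\times K_p)_+$ by collapsing the tuples whose $j^{\text{th}}$ entry
lies in $U_j$ for some $j$. (We identify a vertex with its degeneracies.) It is
split by Example~\ref{ex:collapse}. In view of \eqref{eq:L} and \eqref{eq:T}, the
result is Lemma~\ref{lem:split}(b) with $Q=\Power_0(N)^k$.
\end{proof}

\section{The Main Theorem}
\label{sec:main}

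\subsection{Statement And Outline}

\begin{theorem}[Mauer-Oats]
\label{thm:main}
Let $n\ge0$, and suppose that the homotopy functor $F$ and the pointed space $X$
satisfy Hypothesis~\ref{hyp:connected} or Hypothesis~\ref{hyp:group}. Then the
square
\[
\begin{CD}
\real{\Perp_{n+1}^{*+1}F(X)} @>{\epsilon}>> F(X)\\
@VVV @VVV\\
P_n^d\real{\Perp_{n+1}^{*+1}F}(X) @>>> P_n^dF(X)
\end{CD}
\]
is Cartesian and its lower left corner is contractible. Hence
\[
\real{\Perp_{n+1}^{*+1}F(X)}\xrightarrow{\ \epsilon\ }F(X)\longrightarrow P_n^dF(X)
\]
is a fibration sequence up to homotopy. The second map is surjective on $\pi_0$,
and under Hypothesis~\ref{hyp:group} it identifies $\pi_0P_n^dF(X)$ with the
cokernel of the homomorphism $\pi_0\epsilon$.
\end{theorem}

Call a map $f$ of $\Gamma$-spaces a \emph{$\Perp$-equivalence} if $\Perp f$ is an
equivalence at every finite pointed set. Working with connected $\Gamma$-spaces, we
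show that every $\Perp$-equivalence gives a Cartesian square
(\ref{prop:cartesian}), that $\epsilon\colon RG\to G$ is a $\Perp$-equivalence
(\ref{lem:augmentation}), and that $PRG$ is contractible (\ref{lem:vanishing}).
Section~\ref{sec:proof} deduces both cases of the theorem.

\subsection{$\Perp$-Equivalences Give Cartesian Squares}

\begin{proposition}
\label{prop:cartesian}
If $f\colon H\to G$ is a $\Perp$-equivalence of connected $\Gamma$-spaces, then
\[
\begin{CD}
H(S^0) @>{f}>> G(S^0)\\
@VVV @VVV\\
PH @>{Pf}>> PG
\end{CD}
\]
is Cartesian.
\end{proposition}

\begin{proof}
First we consider finite sets. The map $\cross f(S_0,\dots,S_n)$ is a retract of
$\Perp f(S_0\vee\cdots\vee S_n)$, so it is an equivalence. For finite pointed sets
$B$ and $S$, put
\[
D_G(B,S)=\tfib_{V\subset N}\,G\Bigl(B\vee\bigvee_{i\in N-V}S\Bigr).
\]
Let $\Phi(B)$ be given by the same formula with $N-\{0\}$ in place of $N$. Taking
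fibers in direction $0$ last, we see that
\[
D_G(B,S)=\hofib\bigl(\Phi(B\vee S)\to\Phi(B)\bigr),\qquad
\cross G(B,S,\dots,S)=\hofib\bigl(\Phi(B)\to\Phi(\ast)\bigr).
\]
The composite $\Phi(B\vee S)\to\Phi(B)\to\Phi(\ast)$ therefore gives a natural
equivalence
\[
D_G(B,S)\simeq
\hofib\bigl(\cross G(B\vee S,S,\dots,S)\to\cross G(B,S,\dots,S)\bigr).
\]
Hence $f$ induces an equivalence $D_H(B,S)\to D_G(B,S)$.

Next let $Y$ be a finite pointed simplicial set. In degree $p$, the cube
$V\mapsto K_V\wedge Y$ is the split cube
\[
V\longmapsto B\vee\bigvee_{i\in N-V}Y_p,\qquad
\text{where } B=(K_p-N)_+\wedge Y_p .
\]
By \eqref{eq:L} and Lemma~\ref{lem:split}(a), the map
\[
\tfib_{V\subset N}\,LH(K_V\wedge Y)\longrightarrow
\tfib_{V\subset N}\,LG(K_V\wedge Y)
\]
is equivalent to the realization of a simplicial map which in degree $p$ is
$D_H(B,Y_p)\to D_G(B,Y_p)$. So it is an equivalence.

Taking $Y=K_{\mathbf{U}}$ and using \eqref{eq:fiber}, we find that $f$ induces an
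equivalence between the homotopy fibers of the columns of
\[
\begin{CD}
T^kH @>{T^kf}>> T^kG\\
@VVV @VVV\\
T^{k+1}H @>{T^{k+1}f}>> T^{k+1}G .
\end{CD}
\]
Since $T^{k+1}H$ is connected (Corollary~\ref{cor:connected}), this square is
Cartesian by (H3). Thus $\hofib T^kf\to\hofib T^{k+1}f$ is an equivalence for every
$k\ge0$. Passing to the homotopy colimit, $\hofib f(S^0)\to\hofib Pf$ is an
equivalence. As $G(S^0)$ is connected, (H3) finishes the proof.
\end{proof}

\subsection{The Augmentation Is A $\Perp$-Equivalence}

\begin{lemma}
\label{lem:augmentation}
If $G$ is a connected $\Gamma$-space, then $RG$ and every $\Perp^pG$ are
connected, and $\epsilon\colon RG\to G$ is a $\Perp$-equivalence.
\end{lemma}

\begin{proof}
The cubes defining $\Perp$ are split. Lemma~\ref{lem:split}(a), for a constant
simplicial cube, shows that the cross effect of a connected $\Gamma$-space has
connected values. Hence every $\Perp^pG$ is connected, and so is $RG$ by (R1). The
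same lemma now shows that the first map in
\[
\real{\Perp\Perp^{*+1}G}\longrightarrow\Perp\real{\Perp^{*+1}G}
\xrightarrow{\ \Perp\epsilon\ }\Perp G
\]
is an equivalence. The composite is an equivalence by (R3), because the maps
$h=\delta\Perp^{p+1}$, for $p\ge-1$, form an extra degeneracy: the counit identity
gives $(\Perp d_0)h=1$, and the naturality of $\delta$ gives
$(\Perp d_{i+1})h=h(\Perp d_i)$.
\end{proof}

\subsection{The Approximation Of $RG$ Is Contractible}

\begin{lemma}
\label{lem:vanishing}
If $G$ is a connected $\Gamma$-space, then $T^kRG$ is $k$-connected for every
$k\ge1$. Hence $PRG$ is contractible.
\end{lemma}

\begin{proof}
For $U\ne\emptyset$, the graph $K_U$ is connected. So for
$\mathbf{U}\in\Power_0(N)^k$, the space $\lvert K_{\mathbf{U}}\rvert$ is homotopy
equivalent to $\lvert Y\rvert$, where $Y$ is a finite (possibly empty) wedge of
copies of $\Delta^k/\partial\Delta^k$. Note that $Y_p=\ast$ for $p<k$. By
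\eqref{eq:L} and (R2), $LRG(K_{\mathbf{U}})$ is equivalent to the realization of the
multisimplicial space
\[
(p_0,\dots,p_n,q)\longmapsto\cross(\Perp^qG)(Y_{p_0},\dots,Y_{p_n})
\]
in the following sense, which is needed because the face $d_0$ in the $q$ direction
exists only when $p_0=\cdots=p_n$. We have
\[
LRG(K_{\mathbf{U}})\simeq\real{[q]\mapsto Z_q},\qquad
Z_q=\real{\Perp^{q+1}G(Y_\bullet)},
\]
and for each \emph{fixed} $q$, the space $Z_q$ is equivalent to the realization of
the displayed cross effects in the $n+1$ directions $p_0,\dots,p_n$.

Those cross effects are connected, as in Lemma~\ref{lem:augmentation}, and they are
contractible if some $p_i<k$. By (R1), each of the $n+1$ realizations adds $k$ to the
connectivity, and leaves the entries contractible wherever a remaining index is less
than $k$. So every $Z_q$ is $(n+1)k$-connected, and by (R1) so is
$LRG(K_{\mathbf{U}})$. The nerve of $\Power_0(N)^k$ has dimension $nk$. By
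\eqref{eq:T} and (H2), $T^kRG$ is $k$-connected.
\end{proof}

\subsection{Proof Of Theorem~\ref{thm:main}}
\label{sec:proof}

For a $\Gamma$-space $G$, let $\cube{S}(G)$ be the square
\[
\begin{CD}
RG(S^0) @>{\epsilon}>> G(S^0)\\
@VVV @VVV\\
PRG @>>> PG .
\end{CD}
\]
This construction preserves equivalences, and the square in the theorem is
$\cube{S}(F_X)$.

\medskip\noindent
\textbf{Case: Connected Values.}
Let $G$ be any connected $\Gamma$-space. The square $\cube{S}(G)$ is Cartesian by
Lemma~\ref{lem:augmentation} and Proposition~\ref{prop:cartesian}. Its corner $PRG$
is contractible by Lemma~\ref{lem:vanishing}. The space $PG$ is connected by
Corollary~\ref{cor:connected}, which is the assertion about $\pi_0$.

\medskip\noindent
\textbf{Case: Group Values.}
Let $G$ take values in topological groups, and let $H(S)=BG(S)$ be the realization
of the nerve of $G(S)$. Then $H$ is connected, and the natural map $G\to\Omega H$ is
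an equivalence which respects the group structures on $\pi_0$
\cite[\S1]{Se}.

The functor $\Perp$ commutes with $\Omega$, and every $\Perp^pH$ is connected. By
(R4), the natural map $R\Omega H\to\Omega RH$ is an equivalence. For any connected
$\Gamma$-space $J$, the natural map $L\Omega J\to\Omega LJ$ is an equivalence on
finite simplicial sets, by \eqref{eq:L} and (R4). Hence, by \eqref{eq:T},
$P\Omega J\to\Omega PJ$ is an equivalence. Applying this to $J=H$ and to $J=RH$
gives equivalences of squares
\[
\cube{S}(G)\xrightarrow{\ \simeq\ }\cube{S}(\Omega H)
\xrightarrow{\ \simeq\ }\Omega\,\cube{S}(H).
\]
By the first case, $\cube{S}(H)$ is Cartesian with contractible lower left corner,
so the same is true of $\cube{S}(G)$. Finally, $RH(S^0)$ is connected, so the
fibration sequence for $H$ gives an exact sequence of groups
\[
\pi_1RH(S^0)\to\pi_1H(S^0)\to\pi_1PH\to1 .
\]
This is the sequence $\pi_0RG(S^0)\to\pi_0G(S^0)\to\pi_0PG\to1$, which proves the
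assertion about $\pi_0$. \qed

\begin{remark}
If, under either hypothesis, $\Perp_{n+1}F$ is contractible on all finite
coproducts of $X$, then so are its iterates, and Theorem~\ref{thm:main} gives
$F(X)\simeq P_n^dF(X)$. This is the case that requires infinite loop space theory
in \cite[\S9.2]{MO1}; here it is a consequence of the theorem and plays no part in
the proof.
\end{remark}

\begin{thebibliography}{BGMN}

\bibitem[BGMN]{BGMN}
C.~Barwick, S.~Glasman, A.~Mathew, and T.~Nikolaus,
\emph{$K$-theory and polynomial functors}, arXiv:2102.00936.

\bibitem[BJM]{BJM}
K.~Bauer, B.~Johnson, and R.~McCarthy,
\emph{Cross effects and calculus in an unbased setting} (with an appendix by
R.~Eldred), Trans. Amer. Math. Soc. \textbf{367} (2015), 6671--6718.

\bibitem[BF]{BF}
A.~K. Bousfield and E.~M. Friedlander,
\emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets},
Lecture Notes in Math., vol.~658, Springer, 1978, pp.~80--130.

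\bibitem[BK]{BK}
A.~K. Bousfield and D.~M. Kan,
\emph{Homotopy limits, completions and localizations},
Lecture Notes in Math., vol.~304, Springer, 1972.

\bibitem[BM]{BM}
L.~Brantner and A.~Mathew,
\emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[ERW]{ERW}
J.~Ebert and O.~Randal-Williams,
\emph{Semi-simplicial spaces}, Algebr. Geom. Topol. \textbf{19} (2019),
2099--2150; arXiv:1705.03774.

\bibitem[Go2]{Go2}
T.~G. Goodwillie,
\emph{Calculus II: Analytic functors}, $K$-Theory \textbf{5} (1991/92), 295--332.

\bibitem[Go3]{Go3}
T.~G. Goodwillie,
\emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem[JM]{JM}
B.~Johnson and R.~McCarthy,
\emph{Deriving calculus with cotriples},
Trans. Amer. Math. Soc. \textbf{356} (2004), 757--803.

\bibitem[MO1]{MO1}
A.~Mauer-Oats,
\emph{Goodwillie calculi}, Ph.D. thesis, University of Illinois at
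Urbana-Champaign, 2002; arXiv:1304.5662.

\bibitem[MO2]{MO2}
A.~Mauer-Oats,
\emph{Algebraic Goodwillie calculus and a cotriple model for the remainder},
Trans. Amer. Math. Soc. \textbf{358} (2006), 1869--1895; arXiv:math/0212095.

\bibitem[Se]{Se}
G.~Segal,
\emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem[Wa]{Wa}
F.~Waldhausen,
\emph{Algebraic $K$-theory of generalized free products, Part~1},
Ann. of Math. (2) \textbf{108} (1978), 135--204.

\end{thebibliography}

\end{document}
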